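\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{^{\perp}}
\newcommand{\pp}{^{\perp\perp}}
\newcommand{\SP}{\mathcal{S}(P)}
\newcommand{\Fin}{\mathcal{S}(P)_{\mathit{fin}}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\pfbox}{\hfill QED\par\medskip}

\begin{document}

\title{Proatomic modular ortholattices:\\ A short proof of the representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrmann and Roddy characterized the variety generated by the finite dimensional
modular ortholattices in terms of atomic extensions and of geometric
representations. We give a short proof of their theorem, in which the hardest
step becomes a twofold application of the modular law.
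\end{abstract}

\section{Introduction}

Since Birkhoff and von Neumann \cite{BvN}, modular ortholattices (MOLs) of finite
dimension have been understood as subspace lattices of projective spaces with an
anisotropic polarity. Frink \cite{Fr} embedded every complemented modular lattice
into the subspace lattice of a projective space, but for an MOL his construction
need not produce a polarity. Herrmann and Roddy \cite[Thm.~1.1]{HR99} determined
which MOLs can be represented in a space with anisotropic polarity. They call these
MOLs {\em proatomic}.

\begin{theorem}\label{main}
For every MOL $L$, each of these conditions implies the other two.
\begin{itemize}
\item[(1)] $L$ lies in the variety generated by the finite dimensional MOLs.
\item[(2)] $L$ embeds into an atomic MOL.
\item[(3)] $L$ admits a geometric representation.
\end{itemize}
\end{theorem}

The same authors later gave a version relative to a variety of MOLs \cite{HR14}.
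Lattices with more general involutions are treated by Herrmann \cite{He09} and by
Herrmann and Semenova \cite{HS}. Here we prove Theorem~\ref{main} and its relative
version from textbook facts alone.

The most laborious part of \cite{HR99} is the passage from (3) to (2). Following
Bruns and Roddy \cite{BR}, one collects the closed subspaces that differ from a member
of $L$ by a finite dimension. That their sums are closed is then shown by dimension
estimates and an induction on codimension. We describe the extension instead as the
union of the intervals
\[ [\,a\cap u\p,\; a+u\,],\qquad a\in L,\quad \dim u<\infty . \]
Taking orthogonals permutes these intervals, and closure under sums is the single
computation (\ref{key}) below. A second simplification concerns the passage from (1)
to (3). We keep the space used in \cite{HR99}, but dispense with the lemma on neutral
filters: the representing map preserves joins because it is well defined. The step
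from (3) to (1) is a short form of the orthoimplication argument of
\cite{HR99,HR00}. The final section compares the proofs in more detail.

Background on lattices and projective spaces can be found in \cite{CD,FF}. From
universal algebra \cite{BS} we need Birkhoff's HSP Theorem and \L o\'s's Theorem.

\section{MOLs of subspaces}

\subsection{Lattices and projective spaces}

We write $a+b$ for joins and $ab$ for meets. An {\em MOL} is a bounded modular
lattice with an order reversing involution $a\mapsto a'$ such that $aa'=0$ and
$a+a'=1$. It is {\em atomic} if there is an atom below each nonzero element. For
$a,b$ in an MOL, modularity gives $b=ab+b(ab)'$. Hence
\begin{equation}\label{disj}
c=b(ab)' \quad\mbox{satisfies}\quad c\le b,\quad ac=0,\quad a+c=a+b .
\end{equation}

Projective spaces may be reducible and of any dimension. A {\em subspace} is a set of
points which, with any two points of a collinear triple, contains the third. It is
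itself a projective space. Two classical facts will be used \cite{CD,FF,Fr}.
\begin{itemize}
\item The subspaces of a projective space $P$ form a modular lattice $\SP$, with
intersection as meet, $0=\emptyset$, and $1=P$. Its atoms are the points.
\item The atoms of a modular lattice with $0$ form a projective space, three distinct
atoms $p,q,r$ being collinear if $p\le q+r$.
\end{itemize}
By modularity, the joins of finitely many points form the ideal $\Fin$ of elements of
finite height. Each subspace $x$ is the directed union of the $xu$, $u\in\Fin$. Directed
unions of subspaces are subspaces, so join and meet commute with such unions. Thus, for
every lattice term $t$,
\begin{equation}\label{cont}
t(x_1,\dots,x_n)=\bigcup_{u\in\Fin} t(x_1u,\dots,x_nu),
\end{equation}
and this union is directed. In particular, taking $t=x+y$,
\begin{equation}\label{dec}
\begin{array}{l}
\mbox{if $u\in\Fin$ and $u\le x+y$, then $u\le r+s$}\\
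\mbox{for some $r,s\in\Fin$ with $r\le x$ and $s\le y$.}
\end{array}
\end{equation}

\subsection{Polarities and splitting subspaces}

Let $\perp$ be a symmetric, irreflexive relation on $P$, and let $x\p$ denote the set of
points related to all points of $x$. We call $\perp$ an {\em anisotropic polarity} if,
for each point $p$, the set $p\p$ is a subspace and $p+p\p=1$. By modularity, the last
equation says that $p\p$ is a coatom. Fix such a polarity for the rest of this section.
Then $x\mapsto x\p$ is an order reversing map on $\SP$, and
\[ xx\p=0,\qquad x\le x\pp,\qquad (x+y)\p=x\p y\p . \]
We say that $x$ {\em splits} if $x+x\p=1$. The next lemma is the familiar Gram--Schmidt
process, cf.\ \cite[\S3.3]{HR99}.

\begin{lemma}\label{split}
Let $u\in\Fin$.
\begin{itemize}
\item[(a)] If $x$ splits, then $x\pp=x$, and so $x\p$ splits.
\item[(b)] If $x$ splits, then $x+u$ splits.
\item[(c)] $[0,u]$ is a finite dimensional MOL under $x\mapsto x\p u$.
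\end{itemize}
\end{lemma}

\pf (a) By modularity, $x\pp=x\pp(x+x\p)=x$.

(b) It suffices to add one point $p\not\le x$. The subspace $q=(x+p)x\p$ is a complement
of $x$ in $[0,x+p]$, hence a point. From $q\le x\p$ and $q+q\p=1$ we get
$x\p=q+x\p q\p$. So $(x+q)+(x+q)\p=x+x\p=1$, and $x+q=x+p$.

(c) Since $0$ splits, so does every $x\le u$, by (b). Therefore $y=x\p u$ is a complement
of $x$ in $[0,u]$. Now $x\le y\p u$ are comparable complements of $y$, so they are equal.
\pfbox

A {\em geometric representation} of an MOL $L$ is a $0$-$1$-lattice embedding
$\eta:L\to\SP$, for some projective space $P$ with anisotropic polarity, such that
$\eta(a')\le(\eta a)\p$ for all $a$. Equality then holds, because
\[ (\eta a)\p=(\eta a)\p(\eta a+\eta(a'))=\eta(a'). \]
Identifying $L$ with its image, we speak of an {\em MOL in $P$}. Its members split, and
it is closed under $+$ and ${}\p$. Conversely, any nonempty set of splitting subspaces
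closed under $+$ and ${}\p$ is an MOL in $P$. Indeed, $xy=(x\p+y\p)\p$ by
Lemma~\ref{split}(a), so the set is a $0$-$1$-sublattice of the modular lattice $\SP$.

\subsection{Adjoining the points}

\begin{proposition}\label{ext}
If $L$ is an MOL in $P$, then so is
\[ \hat L=\{x\in\SP\mid au\p\le x\le a+u \mbox{ for some } a\in L,\ u\in\Fin\}. \]
It contains $L$ and all points, and hence is an atomic extension of $L$.
\end{proposition}

\pf The choice $u=0$ yields the members of $L$, and $a=0$ yields the points. It remains
to show that the members of $\hat L$ split and that $\hat L$ is closed under ${}\p$
and~$+$.

{\em Orthogonals.} Let $au\p\le x\le a+u$. By Lemma~\ref{split}, $a\p+u$ splits. Hence
its orthogonal $au\p$ splits, and $(au\p)\p=a\p+u$. It follows that
\[ a\p u\p\le x\p\le a\p+u, \]
so $x\p\in\hat L$. As $u$ is a finite join of atoms and $u\p$ a finite meet of coatoms,
the interval $[au\p,a+u]$ has finite height by modularity. Thus $x$ arises from $au\p$ by
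adding finitely many points, and $x$ splits by Lemma~\ref{split}(b).

{\em Sums.} Let $x\in[au\p,a+u]$ and $y\in[bu\p,b+u]$. One $u$ serves for both, since the
intervals grow with $u$. Take $c\in L$ as in (\ref{disj}). From $ac=0$ we get $a\p+c\p=1$
in $L$, hence in $\SP$. By (\ref{dec}) there are $r\le a\p$ and $s\le c\p$ in $\Fin$ such
that $v=r+s$ contains $u$. Since $a\le r\p$ and $c\le s\p$, two applications of the
modular law give
\begin{equation}\label{key}
(a+b)v\p=(a+c)r\p s\p=(a+cr\p)s\p=as\p+cr\p=av\p+cv\p .
\end{equation}
Here $av\p\le au\p\le x$ and $cv\p\le bu\p\le y$. So
$(a+b)v\p\le x+y\le a+b+v$, that is, $x+y\in\hat L$.
\pfbox

\section{Varieties}

\subsection{Identities}

\begin{proposition}\label{ident}
An MOL $L$ in $P$ satisfies every identity that holds in all the MOLs $[0,u]$,
$u\in\Fin$.
\end{proposition}

\pf In MOLs, an identity $\sigma=\tau$ is equivalent to $(\sigma+\tau)(\sigma\tau)'=0$.
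Express the constants in $\sigma,\tau$ as $x_1x_1'$ and $x_1+x_1'$ and apply De Morgan's
laws. The identity becomes $t(x_1,x_1',\dots,x_n,x_n')=0$ with a lattice term $t$.
Suppose that it holds in each $[0,u]$, and let $a_1,\dots,a_n\in L$. The orthocomplement
of $a_iu$ in $[0,u]$ contains $a_i\p u$. As $t$ is monotone,
\[ t(a_1u,a_1\p u,\dots,a_nu,a_n\p u)=0 \quad\mbox{for all } u\in\Fin . \]
Now (\ref{cont}) gives $t(a_1,a_1\p,\dots,a_n,a_n\p)=0$.
\pfbox

\subsection{Homomorphic images}

The space in the next proof is that of \cite[\S4.2]{HR99}, and the decomposition of a
point into $q$ and $r$ is Frink's \cite{Fr}.

\begin{proposition}\label{rep}
Let $A$ be a subalgebra of an atomic MOL $M$, and let $\phi:A\to L$ be a surjective
homomorphism. Then $L$ has a geometric representation in a subspace $P$ of the space of
atoms of an ultrapower $N$ of $M$, where $p\perp q$ means $p\le q'$.
\end{proposition}

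\pf {\em The space.} The set $F=\phi^{-1}(1)$ is closed under meets. So some ultrafilter
$\mathcal U$ on the set $F$ contains all the sets $\{g\in F\mid g\le f\}$, $f\in F$. Put
$N=M^F/\mathcal U$, regard $M$ as a subalgebra of $N$, and let $P$ consist of the atoms of
$N$ that lie below every $f\in F$. Clearly, $P$ and the sets $p\p$ are subspaces, and
$\perp$ is symmetric and irreflexive. For $p\ne q$ in $P$, the element $r=(p+q)p'$ is a
complement of $p$ in $[0,p+q]$. So it is a point of $P$ with $r\perp p$ and $q\le p+r$.
Hence $p+p\p=P$, and $\perp$ is an anisotropic polarity.

{\em The map.} For $p\in P$ and $a,b\in A$ we have
\begin{equation}\label{wd}
p\le a \ \mbox{ and }\ \phi a=\phi b \quad\mbox{imply}\quad p\le b .
\end{equation}
Namely, $ab+a'\in F$, whence $p\le a(ab+a')=ab$. Therefore
\[ \eta(\phi a)=\{p\in P\mid p\le a\} \]
defines a map $\eta:L\to\SP$. It preserves $0$, $1$, and meets, and
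$\eta(x')\le(\eta x)\p$.

{\em Joins.} Let $a,b\in A$ and $p\in P$ with $p\le a+b$. We must show that $p$ lies in
$\eta(\phi a)+\eta(\phi b)$. By (\ref{disj}) we may assume $ab=0$, and then also
$p\not\le a$ and $p\not\le b$. In $N$, put $q=a(p+b)$ and $r=b(p+a)$. Both $p$ and $q$ are
complements of $b$ in $[0,p+b]$, so $q$ is an atom. Likewise $r$ is an atom, and
\[ q+r=(a+r)(p+b)=(a+b)(p+a)(p+b)\ge p . \]
For $f\in F$ we have $\phi(af+b)=\phi(a+b)$. Thus $p\le af+b$ by (\ref{wd}), and
\begin{equation}\label{inP}
q\le a(af+b)=af\le f .
\end{equation}
So $q\in P$ and, symmetrically, $r\in P$. Hence $p$ is collinear with
$q\in\eta(\phi a)$ and $r\in\eta(\phi b)$.

{\em Injectivity.} Let $\phi a\ne0$. For each $g\in F$ we have $\phi(ag)\neq 0$, so there
is an atom $p_g\le ag$ of $M$. By \L o\'s's Theorem, $(p_g)_{g\in F}$ defines an atom of
$N$ below $a$ and below every $f\in F$. Thus $\eta z=0$ only for $z=0$. If
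$\eta x=\eta y$, then
\[ \eta\bigl((x+y)(xy)'\bigr)=\eta(xy)\,\eta\bigl((xy)'\bigr)=0 . \]
So $(x+y)(xy)'=0$, which means $x=y$.
\pfbox

\noindent{\em Proof of Theorem~\ref{main}.} Direct products of finite dimensional MOLs
are atomic. So under (1), by the HSP Theorem, $L$ is a homomorphic image of a subalgebra
of an atomic MOL. Under (2) this is trivially so. In both cases Proposition~\ref{rep}
gives (3). Conversely, (3) implies (2) by Proposition~\ref{ext}, and it implies (1) by
Proposition~\ref{ident}.
\pfbox

The same three propositions yield the relative version of \cite{HR14}.

\begin{corollary}
For a variety $\mathcal V$ of MOLs and an MOL $L$, these conditions are equivalent.
\begin{itemize}
\item[(1)] $L$ lies in the variety generated by the finite dimensional members of
$\mathcal V$.
\item[(2)] $L$ embeds into an atomic member of $\mathcal V$.
\item[(3)] $L$ admits a geometric representation with $[0,u]\in\mathcal V$ for all
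$u\in\Fin$.
\end{itemize}
\end{corollary}

\pf Assume (3). Proposition~\ref{ident} gives (1) when applied to $L$, and (2) when
applied to $\hat L$. Under (1) or (2), Proposition~\ref{rep} applies with $M$, and hence
$N$, in $\mathcal V$. Let $u\in\Fin$ be spanned by $p_1,\dots,p_n$, and let $e$ be the
join of these atoms in $N$. The finite dimensional MOL $[0,e]$, with orthocomplement
$x\mapsto x'e$, is isomorphic to $[0,u]$ by sending each element to the set of atoms
below it. It is also the image of the subalgebra $[0,e]\cup[e',1]$ of $N$ under the
homomorphism $x\mapsto xe$. So $[0,u]\in\mathcal V$.
\pfbox

\section{Discussion}

The lattice $\hat L$ is the one that Herrmann and Roddy obtain by the method of Bruns and
Roddy. Only its description and the verification differ. Indeed, each $x\in\hat L$ is
closed, i.e.\ $x=x\pp$, and $[xa,x+a]$ has finite height for some $a\in L$. Conversely,
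a subspace $x$ with these two properties is the meet of $x+a\in\hat L$ with finitely many
coatoms $p\p$, so it belongs to $\hat L$.

The verification in \cite[\S3.4]{HR99} takes place in the ortholattice of all closed
subspaces. It uses three statements on closedness and relative dimension, the congruence
of finite dimensional difference, and an induction on two codimensions in which a
separating hyperplane has to be found at each step. None of these is needed above. Once
the lower bounds are written as $au\p$, the equation $a\p+c\p=1$ separates the conditions
imposed by $u$ into those that $a$ satisfies already and those that $c$ does, and
(\ref{key}) handles all codimensions at once. The older lemma does apply more widely,
namely to isotropic polarities and to sets $L$ that are sublattices only up to finite
dimension. Theorem~\ref{main} does not call for this generality.

In \cite[\S4.2]{HR99}, the fact that $q$ and $r$ belong to $P$ is a separate lemma on
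neutral filters, proved by following a congruence through an auxiliary sublattice of
height two. Here it is the line (\ref{inP}). Finally, since identities are checked in
$\SP$, where (\ref{cont}) is immediate, the preparations of \cite[\S4.1]{HR99} on
orthoimplications and neutral ideals can be omitted.

These comparisons refer to the arXiv text of \cite{HR99}. The papers \cite{He09,HR14} are
cited for their results; we did not have access to their proofs.

\end{document}
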